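\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\MSPL}{\mathrm{MSPL}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The homology theories realized by bordism of pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the homology theories that arise as bordism theories of PL pseudomanifolds with prescribed links, answering a question of Friedman. In the oriented case they are exactly the theories represented by connective modules over PL bordism whose coefficient groups are countable and satisfy $h_0\cong\Z$, $h_1=0$ and $2h_2=2h_3=0$. For example, topological manifold bordism is such a theory, while smooth bordism and elliptic homology are not. We also settle the unoriented case. The main geometric step is a rigidity theorem for automorphisms that preserve the codimension two skeleton of a triangulation.
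\end{abstract}

\tableofcontents

\section{Introduction}

Sullivan \cite{Su71} proposed describing generalized homology theories by cycles with singularities, and there are two ways to do so. In the work of Baas \cite{Ba73} and of Buoncristiano, Rourke and Sanderson \cite{BRS}, a cycle carries extra data: its singular strata have labels and chosen product neighborhoods. With such data, and with framings, every homology theory becomes a bordism theory \cite{BRS}. In the work of Akin \cite{Ak75}, a cycle is a bare polyhedron, and one prescribes only the links that it may have. The examples from intersection homology are of this second kind. They include Siegel's Witt spaces \cite{Si83}, which are cycles for $ko[\frac12]$, the IP spaces of \cite{Pa90}, and the spaces of Goresky and Pardon \cite{GP89}.

Friedman \cite{Fr15} gave a common framework for these examples. Each class $\G$ of pseudomanifold singularities determines an oriented bordism theory $\Omega^{\G}_*(\cdot)$, and he showed that remembering stratifications does not change the theory. He closed by asking which other homology theories can be realized in this way, and how they relate to those of \cite{BRS}; see \cite[Section 8]{Fr15}. Later work includes spectra for IP bordism \cite{BLM} and for Baas--Sullivan theories \cite{BL17}, a Pontryagin--Thom construction for prescribed links \cite{MW}, and Kreck's theories of stratifolds with strata of prescribed codimensions, which include the Postnikov sections of unoriented bordism \cite{Kr18}. To our knowledge, no general realization theorem was known.

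We give a complete answer. Write $\MSPL$ for the ring spectrum of oriented PL bordism. Modules over it are structured modules, in the sense recalled in Section~\ref{S:background}.

\begin{theorem}\label{T:main}
Let $h_*(\cdot)$ be a homology theory on finite complexes, with coefficient groups $h_n$. There is a class of pseudomanifold singularities $\G$ with $h_*(\cdot)\cong\Omega^{\G}_*(\cdot)$ if and only if
\begin{enumerate}
\item $h$ is represented by an $\MSPL$-module,
\item every $h_n$ is countable, and $h_n=0$ for $n<0$, and
\item $h_0\cong\Z$, $h_1=0$ and $2h_2=2h_3=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:unoriented}
The unoriented theories $\mathcal N^{\G}_*(\cdot)$ are, up to isomorphism, exactly the theories $H_*(\cdot\,;\F_2)\oplus\bigoplus_{j\geq2}H_{*-j}(\cdot\,;V_j)$, where the $V_j$ are countable $\F_2$-vector spaces.
\end{theorem}

Thus the oriented bordism groups in dimensions at least four can be any sequence of countable abelian groups. Bordism of topological manifolds is bordism of PL pseudomanifolds with suitable links. There is a class of links whose bordism groups are $\Z$ in dimensions $4k$ and zero otherwise, with manifolds mapping to their signatures. In the other direction, no $\Omega^{\G}$ detects chromatic height two or more, so neither smooth oriented bordism nor elliptic homology occurs.

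The substance of Theorem~\ref{T:main} is the construction of $\G$. One would like to build a module cell by cell, killing a bordism class $[L]$ by allowing the cone on $L$ as a singularity. In the setting of \cite{BRS} this works. In Akin's setting, a neighborhood of the new stratum is only a cone block bundle \cite{St72}, so allowing the cone on $L$ kills every block bundle with fiber $L$. In general that kills too much, and there are no labels or trivializations with which to prevent it.

We overcome this in two steps. First, we show that marking the simplices of codimension at least two removes all automorphisms of a link.

\begin{theorem}[Theorem \ref{T:rigid}]\label{T:rigid0}
Let $P$ be a triangulated closed connected oriented normal pseudomanifold of dimension at least three. The block automorphism group of $P$ preserving each simplex of codimension at least two is contractible.
\end{theorem}

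Second, we record the markings in the topology of the space, through the number of local branches at non-normal points. This can be done flexibly enough that it does not alter the bordism theory. The bound on the codimension matters, since a pseudomanifold has no singularities in codimension one with which to record anything. In dimension three, a related fact was proved by Costantino, Frigerio, Martelli and Petronio \cite{CFMP}, who used hyperbolic geometry to show that a triangulation is determined up to isotopy by its $1$-skeleton.

\paragraph{Outline of results.}
Section~\ref{S:background} recalls classes of singularities and their spectra, and Section~\ref{S:PL} collects some PL topology. Section~\ref{S:rigid} proves the rigidity theorem and deduces that strata with marked links have product neighborhoods. In Section~\ref{S:colored} we introduce colored pseudomanifolds. We show that each new marked link attaches exactly one free cell (Proposition~\ref{P:free}) and that the colors can be removed (Proposition~\ref{P:decode}). Section~\ref{S:theories} proves Theorems~\ref{T:main} and~\ref{T:unoriented} and gives examples. Section~\ref{S:Q} lists some questions.

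\section{Background definitions and conventions}\label{S:background}

Spaces are polyhedra and maps are PL unless we say otherwise. We write $cZ$, $\bar cZ$ and $SZ$ for the open cone, closed cone and suspension of a compact polyhedron $Z$. The apex of a cone is $v$, the cone parameter is $t$, and $\bar c_\epsilon Z=\{t\leq\epsilon\}$. A link is always a polyhedral link.

\paragraph{Classes of singularities.}
A \emph{pseudomanifold} of dimension $d$ is a polyhedron in whose triangulations every simplex lies in a $d$-simplex and every $(d-1)$-simplex lies in exactly two. In a \emph{$\bd$-pseudomanifold} $X$, a $(d-1)$-simplex may lie in only one, and such simplices must form a collared pseudomanifold $\bd X$. These are the classical pseudomanifolds of \cite{Fr15}. \emph{Closed} means compact with empty boundary.

\begin{definition}[{\cite[Section 6.1]{Fr15}}]
A \emph{class of pseudomanifold singularities} is a class $\G$ of closed pseudomanifolds that contains $\emptyset$, is invariant under homeomorphism, and contains $Z$ if and only if it contains $SZ$. A \emph{$\G$-space} is a compact $\bd$-pseudomanifold whose interior points have links in $\G$.
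\end{definition}

Bordism of oriented $\G$-spaces is a homology theory $\Omega^{\G}_*(\cdot)$, and there is an unoriented version $\mathcal N^{\G}_*(\cdot)$ \cite{Ak75,Fr15}. By \cite[Theorem 1.2 and Section 6.1]{Fr15}, these are the same theories as the stratified theories $\Omega^{\mathcal E}_*(\cdot)$, and their unoriented versions, defined there by conditions on links of strata. For $\G\subset\G'$, let $\Omega^{\G',\G}_*$ be the bordism groups of oriented $\G'$-spaces whose boundaries are $\G$-spaces. Such an $X$ represents zero if $X\cup_{\bd X}X'$ bounds a $\G'$-space for some $\G$-space $X'$.

\begin{lemma}\label{L:local}
Consider a local, homeomorphism invariant property of pseudomanifolds that holds for a point, and that holds for $X$ if and only if it holds for $\R\times X$. There is a class $\G$ such that the $\G$-spaces are the compact $\bd$-pseudomanifolds whose interiors have the property.
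\end{lemma}
\begin{proof}
Put $Z$ in $\G$ if $cZ$ is a pseudomanifold with the property, and use $c(SZ)\cong\R\times cZ$.
\end{proof}

\paragraph{Normalization.}
A pseudomanifold is \emph{normal} if its simplices of codimension at least two have connected links. The normalization $\nu:\tilde X\to X$ is obtained by gluing the top simplices of $X$ along their codimension one faces only \cite[Section 4]{GM80}. It is independent of the triangulation, and it commutes with passage to open subsets, to boundaries, and to products with manifolds. Let
\[
\mu(x)=\mu_X(x)=\#\,\nu^{-1}(x).
\]
This function is constant on the open simplices of any triangulation, and it equals $1$ on those of codimension at most one.

\paragraph{Bordism spectra.}
We use the version of Quinn's bordism spectra due to Laures and McClure \cite{LM1}. Our model for $\MSPL$ is the symmetric ring spectrum $R$ that they associate to oriented PL manifolds. Modules are modules over $R$, and maps and cofibers of modules are taken in the derived sense. The coefficient ring $R_*$ is the oriented PL bordism ring, so $R_0=\Z$ and $R_1=R_2=R_3=0$.

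\begin{proposition}\label{P:spectra}
Each class $\G$ determines an $R$-module $\bM\G$ representing $\Omega^{\G}_*(\cdot)$. Inclusions $\G\subset\G'$ induce module maps, functorially. The cofiber of $\bM\G\to\bM\G'$ has homotopy groups $\Omega^{\G',\G}_*$, on which $R_*$ acts, up to sign, by Cartesian product.
\end{proposition}
\begin{proof}
This is the construction made for IP spaces in \cite[Section 4]{BLM}. For a ball complex $K$, a $K$-ad of degree $k$ assigns to each oriented cell $\sigma$ an oriented $\G$-space $F(\sigma)$ of dimension $\dim\sigma-k$, whose boundary is the union of the $F(\tau)$ for $\tau\subset\bd\sigma$. Only the cylinder and gluing axioms of \cite[Definition 3.10]{LM1} involve the links. They are verified in \cite{BLM} by showing that each interior point of a cylinder or of a glued space has a neighborhood $U\times\R^a$, with $U$ open in the interior of some $F(\sigma)$. This applies unchanged to $\G$-spaces. We obtain a symmetric spectrum $\bM\G$, functorial in $\G$ \cite[Section 17]{LM1}.

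For the class of all pseudomanifolds, Cartesian product makes this a symmetric ring spectrum \cite[Theorem 18.5]{LM1}, and it contains every $\bM\G$. The product of a manifold and a $\G$-space is a $\G$-space. So $R$ is a subring, and $\bM\G$ is a sub-$R$-module.

The spectrum $\bM\G$ is naturally equivalent to the one whose $k$th space is the Kan complex of $\Delta^\bullet$-ads of degree $k$. A relative homotopy class of a pair of Kan complexes is represented by a simplex with one face in the subcomplex and the other faces trivial. This identifies the relative groups. Ads equipped with a map to a space $T$ likewise give a functor from spaces to spectra, with absolute and relative homotopy groups $\Omega^{\G}_*(T)$ and $\Omega^{\G}_*(T,T_0)$. Since these groups form a homology theory, the assembly map of this functor \cite{WW} is an equivalence on finite complexes, as in \cite{BLM}. Hence $\bM\G$ represents $\Omega^{\G}_*(\cdot)$.
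\end{proof}

\section{Some PL topology}\label{S:PL}

A \emph{marking} of a polyhedron is a function on it that is constant on the open simplices of some triangulation. Homeomorphisms and isotopies of marked polyhedra are required to preserve the markings. A product with an unmarked polyhedron inherits a marking, and a cone is marked radially, with some mark at the apex. We use the invariance of links, the uniqueness of regular neighborhoods and the Alexander trick in their marked forms. The proofs in \cite{RS} give these forms, because they proceed by coning and by moves that preserve every simplex of a chosen triangulation.

A \emph{concordance} is an automorphism of $I\times X$ preserving both ends. It is \emph{rel $A$} if it is the identity on $I\times A$.

\begin{lemma}\label{L:level}
Let $r,r'\geq0$ be PL functions with the same zero set on a compact marked polyhedron. For small $\epsilon>0$ there is an ambient isotopy carrying $\{r\leq\epsilon\}$ to $\{r'\leq\epsilon\}$. It can be supported in any given neighborhood of the zero set, and it fixes every point where $r=r'$.
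\end{lemma}
\begin{proof}
Triangulate finely, compatibly with the marking, so that $r$ and $r'$ are linear on simplices and $\{r=r'\}$ is a subcomplex. Form two subdivisions derived near the zero set, with the new vertices on $r=\epsilon$ and on $r'=\epsilon$ respectively. Use the same vertices in simplices where $r=r'$. The two sublevel sets are the resulting derived neighborhoods, and the canonical isotopy between the subdivisions \cite[Chapter 3]{RS} has the stated properties.
\end{proof}

In particular, if an automorphism $h$ preserves $r^{-1}(0)$, we can take $r'=rh$ and isotope $h$ so that it preserves $\{r\leq\epsilon\}$.

The next lemma is the marked form of \cite[Lemma 9]{Ak69}. A \emph{germ} is the germ of a marked polyhedron at a point.

\begin{lemma}\label{L:cancel}
If $\alpha$ and $\beta$ are germs and $\R\times\alpha\cong\R\times\beta$, then $\alpha\cong\beta$.
\end{lemma}
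\begin{proof}
Let $p(\alpha)$ be the largest $p$ for which $\alpha\cong\R^p\times\alpha_0$, and write $\alpha_0$ as the cone on $A_0$. The link of $\R\times\alpha$ is the join $S^{p(\alpha)}*A_0$. In this join, points of the sphere have germ $\alpha$, and every other germ has a factor $\R^{p(\alpha)+1}$. The link of $\R\times\beta$ contains a point with germ $\beta$. So either $\beta\cong\alpha$ or $p(\beta)>p(\alpha)$. By symmetry, $\alpha\cong\beta$.
\end{proof}

By a \emph{$1$-handlebody} we mean a compact connected orientable manifold obtained from a ball by attaching $1$-handles.

\begin{lemma}\label{L:handle}
Let $H$ be a $1$-handlebody of dimension $m\geq3$. An automorphism $h$ of $H$ that is the identity on $\bd H$ is concordant to the identity rel $\bd H$.
\end{lemma}
\begin{proof}
For $m=3$ this is classical: straighten the images of the meridian disks by innermost circle arguments and apply the Alexander trick.

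Let $m\geq4$. Since $H$ is aspherical and $(H,\bd H)$ is $1$-connected, $h$ is homotopic to the identity rel $\bd H$. The homotopy is a self-equivalence of $I\times H$ that is a PL homeomorphism on the boundary. Compact aspherical manifolds of dimension at least five with free fundamental group are topologically rigid rel boundary; this follows from the surgery exact sequence and the Farrell--Jones conjecture for free groups \cite{BaL}. So our self-equivalence is homotopic rel boundary to a topological homeomorphism. By \cite[Essay IV]{KS}, the obstruction to isotoping this rel boundary to a PL homeomorphism lies in
\[
H^3(I\times H,\bd(I\times H);\F_2)\cong H_{m-2}(H;\F_2)=0.\qedhere
\]
\end{proof}

\section{Rigidity}\label{S:rigid}

In this section $P$ is a closed connected oriented normal pseudomanifold of dimension $p\geq1$ with a triangulation $K$. We give it the \emph{skeletal marking}: each open simplex of codimension at least two has its own nonzero mark, and all other points have mark $0$. Thus an automorphism of $B\times P$, for $B$ unmarked, must preserve $B\times\sigma$ for every simplex $\sigma$ of codimension at least two. The link $\lk\sigma$ of such a simplex, with its induced marking, is again a space of this kind. The apex of $cP$ has a mark of its own.

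\subsection{Automorphisms}

\begin{theorem}\label{T:rigid}
If $k+p\geq3$, every automorphism $h$ of $D^k\times P$ that is the identity on $\bd D^k\times P$ is concordant to the identity rel $\bd D^k\times P$.
\end{theorem}

For $p\geq3$ this says that all homotopy groups of the block automorphism group vanish, which is Theorem~\ref{T:rigid0}.

\begin{proof}
Let $U$ be the complement of an open regular neighborhood of the skeleton $K^{p-2}$. It is a regular neighborhood of the dual graph $\Gamma$ of $K$, so $D^k\times U$ is a $1$-handlebody. By Lemma~\ref{L:handle}, it suffices to make $h$ the identity near $D^k\times K^{p-2}$. In particular, the theorem holds for $p=1$.

\emph{Straightening along a simplex.} Let $\sigma$ have codimension at least two, and suppose that $h$ is the identity near $D^k\times\bd\sigma$. Choose a ball $\sigma_0$ in the interior of $\sigma$ so large that $h$ is the identity near the closure of $D^k\times(\sigma-\sigma_0)$. Put $B=D^k\times\sigma_0$. Along $B$, the space $D^k\times P$ is a marked product $B\times\bar c(\lk\sigma)$. If the cone is taken small, $h$ is the identity on $\bd B\times\bar c(\lk\sigma)$. Apply Lemma~\ref{L:level} to $t$ and $th$ near $B$. After an isotopy, $h$ preserves $Q=B\times\bar c_\epsilon(\lk\sigma)$. Restriction to the level $t=\epsilon$ gives an automorphism $g_\sigma$ of $B\times\lk\sigma$ that is the identity on the boundary.

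Suppose $g_\sigma$ is concordant to the identity rel boundary. A concordance from the identity to $g_\sigma^{-1}$ extends to a concordance of $D^k\times P$ that starts at the identity and is supported in a bicollar of this level. To see this on either half of the bicollar, identify the square (collar coordinate)$\,\times\,I$ with $I\times I$. Do so in such a way that the side over the level goes to $I\times0$, while the opposite side and the initial side together go to $0\times I$. Then use the given concordance in the first coordinate.

After composing with this concordance, $h$ is the identity on the base of the marked cone $Q$. The Alexander trick makes it the identity on $Q$. Now $h$ is the identity near $D^k\times\sigma$, and it has not been changed near the other simplices of dimension at most $\dim\sigma$.

\emph{The inductive step.} We have $\dim B+\dim\lk\sigma=k+p-1$. So if $k+p\geq4$, induction on $k+p$ shows that each $g_\sigma$ is concordant to the identity rel boundary. We can therefore straighten along the simplices of $K^{p-2}$ in order of increasing dimension. Two cases with $k+p=3$ remain.

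\emph{The case $k=1$, $p=2$.} Arrange as above that $h$ preserves a tube around $I\times w$ for each vertex $w$. Then $g_w$ is isotopic rel boundary to a power $n_w$ of the Dehn twist of the annulus $I\times\lk w$. Projecting $h|_{I\times U}$ to $U$ gives a homotopy from $\id_U$ to itself. Its track at any point is central in $\pi_1U$. This group is free of rank at least three, since $K$ has at least four vertices, so the track is trivial. At a point of $\lk w$, the track is the $n_w$th power of this boundary circle. Hence $n_w=0$, and we can straighten along every vertex.

\emph{The case $k=0$, $p=3$.} Apply Lemma~\ref{L:level} at the vertices, and then along the edges in the complement of the vertex cones. We may then assume that $h$ preserves a cone around each vertex and a tube around each edge. So $h$ preserves $U$ and each piece of the decomposition of $\bd U$ into punctured vertex links $S_w$ and annuli $A_e$. Each piece deforms onto a subgraph of $\Gamma$, so it is $\pi_1$-injective in $U$.

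Take a tetrahedron for each vertex of the universal covering tree of $\Gamma$, and glue these along triangles as the tree prescribes. Call the resulting simplicial complex $\hat K$. It maps to $K$, and truncating it along its $1$-skeleton gives the universal cover $\tilde U$. Its vertices and edges correspond to the components of the preimages of the $S_w$ and the $A_e$. Hence a lift $\tilde h$ of $h|_U$ induces an automorphism of the $1$-skeleton of $\hat K$ that covers the identity on the vertices of $K$.

The complex $\hat K$ is built by attaching one tetrahedron at a time along a single triangle, each time adding one vertex. So any four pairwise adjacent vertices span a tetrahedron, as one sees by considering the last of them to be added. Therefore $\tilde h$ induces an automorphism of $\hat K$ over $K$. Choose the lift so that this automorphism fixes one tetrahedron. It then fixes the adjacent ones, and so it is the identity. It follows that $\tilde h$ preserves every component over every $S_w$ and $A_e$. It also commutes with the deck group, since that group acts faithfully on $\hat K$.

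Consequently $h|_{S_w}$ is homotopic to the identity, and so isotopic to it \cite{Ep66}. Isotope $h$ to be the identity on every $S_w$. On each component over $S_w$, the lift $\tilde h$ is now a central deck transformation of that component. It is the identity because $\pi_1S_w$ has trivial center. So $\tilde h$ is the identity on both boundary lines of each strip over $A_e$, which shows that $h|_{A_e}$ is isotopic to the identity rel boundary. These isotopies of $\bd U$ extend over the tubes and vertex cones by coning, and over $U$ by a collar. Thus we can make $h$ the identity on $\bd U$. Finally, apply the Alexander trick to the end disks of the tubes, then to the tubes, and then to the vertex cones.
\end{proof}

\begin{corollary}\label{C:orient}
Let $p\geq3$. A marked homeomorphism between neighborhoods of the origin in $\R^i\times cP$ preserves orientation if and only if its restriction to the axis $\R^i\times v$ does.
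\end{corollary}
\begin{proof}
Triangulate so that the homeomorphism is linear on simplices. Near an interior point of a top simplex of the axis, it has the form $(b,y)\mapsto(Ab+\psi(y),\phi(y))$. Here $A$ is affine and $\phi$ is a germ of a marked automorphism of $cP$. By Lemma~\ref{L:level}, $\phi$ is isotopic to a germ that restricts to an automorphism of a level $P$. That automorphism preserves orientation, by Theorem~\ref{T:rigid} with $k=0$.
\end{proof}

\subsection{Product neighborhoods}

\begin{lemma}\label{L:extend}
Let $p\geq3$ and $a\geq0$. Every automorphism $g$ of $S^a\times\bar cP$ extends to an automorphism of $D^{a+1}\times\bar cP$.
\end{lemma}
\begin{proof}
Say that an automorphism of $S^a\times P$ \emph{bounds} if it extends over $D^{a+1}\times P$. Those that bound form a group, which is closed under concordance. The space $D^{a+1}\times\bar cP$ is a cone on $(S^a\times\bar cP)\cup(D^{a+1}\times P)$. So it suffices to show that the restriction of $g$ to the level $t=1$ bounds.

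Automorphisms of $S^a$ extend over $D^{a+1}$, so we may assume that $g$ fixes a point $(x,v)$. By Lemma~\ref{L:level}, isotope $g$ to preserve $D\times\bar c_\epsilon P$, where $D$ is a small cube around $x$. Add this set to the marking and apply the lemma to $t$ and $tg$. Then $g$ also preserves $S^a\times\bar c_\delta P$ for some $\delta<\epsilon$. Its restriction $g'$ to the level $t=\delta$ is concordant to its restriction to the level $t=1$, and $g'$ preserves $D\times P$.

Identify $D^{a+1}$ with $I\times D$, so that $D\subset S^a$ is $0\times D$. The automorphism $\id_I\times g'|_{D\times P}$ restricts on $S^a\times P$ to one that bounds and agrees with $g'$ on $D\times P$. After composing with its inverse, we may assume that $g'$ is the identity on $D\times P$. Theorem~\ref{T:rigid}, applied to the complementary disk in $S^a$, now shows that $g'$ is concordant to the identity.
\end{proof}

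\begin{proposition}\label{P:product}
Let $p\geq3$, let $X$ be a compact marked polyhedron, and let $\Sigma\subset X$ be a closed $i$-manifold. Suppose that $(X,\Sigma)$ is locally homeomorphic along $\Sigma$ to the marked pair $(\R^i\times cP,\R^i\times v)$. Then a regular neighborhood of $\Sigma$ is homeomorphic to $\Sigma\times\bar cP$ as a marked polyhedron.
\end{proposition}
\begin{proof}
Triangulate compatibly with the marking, with $\Sigma$ a full subcomplex. For a simplex $s$ of $\Sigma$, let $D_s$ be its dual cone in $X$, and let $d_s$ be its dual cell in $\Sigma$, of dimension $j=i-\dim s$. The union of the $D_s$ is a regular neighborhood of $\Sigma$. Let $N_s$ be the union of the $D_u$ over the simplices $u$ of $\Sigma$ that properly contain $s$.

By Lemma~\ref{L:cancel}, the base of $D_s$ is homeomorphic to $S^{j-1}*P$, with $\bd d_s$ corresponding to $S^{j-1}$. In this base, $N_s$ is a regular neighborhood of $\bd d_s$. By uniqueness of regular neighborhoods,
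\[
(D_s,N_s)\cong(D^j\times\bar cP,\ S^{j-1}\times\bar cP).
\]
We construct compatible homeomorphisms $D_s\to d_s\times\bar cP$ by induction on $j$. Those already constructed combine to a homeomorphism $N_s\to\bd d_s\times\bar cP$, and this extends over $D_s$ by Lemma~\ref{L:extend}. Their union is the required homeomorphism.
\end{proof}

\section{Bordism groups of colored pseudomanifolds}\label{S:colored}

\subsection{Colors and models}

Let $C$ be the countable set of finitely supported sequences $(\lambda_3,\lambda_4,\dots)$ of nonnegative integers. A \emph{coloring} of a $\bd$-pseudomanifold $Y$ is a marking $\lambda:Y\to C$ that vanishes outside a subpolyhedron of codimension at least two and is a product on some collar of $\bd Y$. We call $\lambda_j$ the $j$th \emph{layer}. No continuity is required.

\begin{definition}
For $n\geq3$, an \emph{$n$-model} is a closed connected oriented normal $n$-pseudomanifold $L$ with first Betti number $b_1(L)>0$, together with a triangulation and a coloring that is constant on open simplices. We require that $\lambda_n$ be a skeletal marking and that $\lambda_j=0$ for $j>n$.
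\end{definition}

Color $cL$ radially, with color $0$ at the apex. The lower layers of $L$ are functions of $\lambda_n$, and the apex is the intersection of the closures of the sets on which $\lambda_n$ takes its various nonzero values. So a homeomorphism between products $B\times cL$ preserves $\lambda_3,\dots,\lambda_n$ exactly when it is marked in the sense of Section~\ref{S:rigid}.

A point of a colored pseudomanifold has \emph{type $L$} if its germ is homeomorphic to the germ of $\R^i\times cL$ at $(0,v)$ by a map preserving $\lambda_3,\dots,\lambda_n$. The higher layers are ignored. A model is not a suspension, because it is normal and $b_1(L)>0$. By Lemma~\ref{L:cancel}, a point of type $L$ is therefore not a manifold point, and its uncolored germ determines $L$ up to homeomorphism.

\begin{definition}
Let $\LL$ be a set of models whose underlying spaces are pairwise non-homeomorphic. A colored normal pseudomanifold is \emph{$\LL$-admissible} if each point is either a manifold point or of type $L$ for some $L\in\LL$. We call $\LL$ a \emph{system} if each of its models is $\LL$-admissible. An \emph{$\LL$-space} is a compact oriented colored normal $\bd$-pseudomanifold with $\LL$-admissible interior.
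\end{definition}

Admissibility is a local condition, and \emph{it imposes no restriction on the colors at manifold points}. By Lemma~\ref{L:cancel}, it holds for $Y$ if and only if it holds for $\R\times Y$. Hence $\LL$-spaces are closed under taking boundaries, under products with manifolds, and under gluing, with corners straightened as in \cite[Section 6.4]{Fr15}. We obtain bordism groups $\Omega^{\LL}_*$. For systems $\LL\subset\LL'$ we obtain relative groups $\Omega^{\LL',\LL}_*$ and the usual long exact sequence. All of these are $R_*$-modules.

If every model in $\LL$ has dimension at most $n$, then the layers above $n$ can be changed at will by a bordism: use one choice on $[0,\frac12]\times Y$ and the other on $(\frac12,1]\times Y$. In particular, $\Omega^{\emptyset}_*=R_*$.

\begin{lemma}\label{L:models}
Let $n\geq3$, and let $\LL$ be a system whose models have dimension less than $n$. Every class in $\Omega^{\LL}_n$ is represented by $\LL$-admissible $n$-models with arbitrarily large $b_1$.
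\end{lemma}
\begin{proof}
Take a nonempty representative and erase its layers $\lambda_j$ for $j\geq n$. Make it connected by connected sums in the uncolored manifold part, and add copies of $S^1\times S^{n-1}$ in the same way. Triangulate compatibly with the coloring, and let $\lambda_n$ be a skeletal marking. None of these steps changes the bordism class.
\end{proof}

\begin{proposition}\label{P:free}
Let $\LL\subset\LL'$ be systems. Suppose that the models in $\LL$ have dimension less than $n$ and that those in $\LL'-\LL$ have dimension $n$. Then $\Omega^{\LL',\LL}_*$ is the free $R_*$-module on the classes $[\bar cL]$ for $L\in\LL'-\LL$.
\end{proposition}
\begin{proof}
Let $X$ be an $\LL'$-space, and let $\Sigma_L(X)$ be its set of points of type $L$, for $L\in\LL'-\LL$. In a chart $\R^i\times cL'$, a point off the axis is a manifold point or has a type of dimension less than $\dim L'$. So the $\Sigma_L(X)$ are disjoint compact manifolds with $\bd\Sigma_L(X)=\Sigma_L(\bd X)$, and only finitely many are nonempty. Orient them by requiring the charts to preserve orientation. This is consistent by Corollary~\ref{C:orient}.

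If $\bd X$ is an $\LL$-space, then $\Sigma_L(X)$ is closed. Applying the same construction to bordisms shows that $X\mapsto([\Sigma_L(X)])_L$ is well defined on $\Omega^{\LL',\LL}_*$. It is a left inverse to the map
\[
\bigoplus_{L\in\LL'-\LL}R_{m-n-1}\longrightarrow\Omega^{\LL',\LL}_m,\qquad ([V_L])_L\longmapsto\sum_L[V_L\times\bar cL].
\]
To see that this map is onto, erase the layers of $X$ above $n$. By Proposition~\ref{P:product}, the $\Sigma_L(X)$ have disjoint colored neighborhoods $\Sigma_L(X)\times\bar cL$. The closure of their complement is an $\LL$-space. So $I\times X$ is a relative bordism from $X$ to the union of these neighborhoods.
\end{proof}

\subsection{Removing the colors}

Fix countable $\F_2$-vector spaces $V_j$ for $j\geq2$, and put $V_0=V_1=0$ and $V=\bigoplus V_j$. Choose a function
\[
\kappa=(\kappa_C,\kappa_2,\kappa_3,\dots):\{1,2,3,\dots\}\longrightarrow C\times V
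\]
that has $\kappa(1)=0$ and takes every value infinitely often. For any $\bd$-pseudomanifold $X$, let $\delta X$ be the normalization $\tilde X$ with the coloring $\kappa_C\mu\nu$. We also consider the following condition on a triangulated pseudomanifold $X$.

\begin{description}
\item[(Z)] For every $j\geq2$, the function $\kappa_j\mu$ vanishes on the open simplices of codimension less than $j$, and the chain
\[
z_j(X)=\sum_{\operatorname{codim}\sigma=j}\kappa_j\mu(\sigma)\,\sigma
\]
is a locally finite cycle with coefficients in $V_j$.
\end{description}

Here $\mu(\sigma)$ is the value of $\mu$ on the open simplex. The condition is unaffected by subdivision. Both (Z) and the admissibility of $\delta X$ are local, and each holds for $X$ if and only if it holds for $\R\times X$. So for a system $\LL$, Lemma~\ref{L:local} gives classes of pseudomanifold singularities
\[
\G^+(\LL)\subset\G(\LL).
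\]
The class $\G(\LL)$ is defined by the $\LL$-admissibility of $\delta X$, and $\G^+(\LL)$ is defined by this condition together with (Z). These are conditions on the bare polyhedron $X$.

The next lemma says that $\kappa\mu$ can be prescribed arbitrarily in codimension two.

\begin{lemma}\label{L:spheres}
Let $E=E_0\cup B$ be a finite simplicial complex. Suppose $E_0$ is a $\bd$-pseudomanifold of dimension $d$, and $B$ is a subcomplex of dimension at most $d-2$ that is disjoint from $\bd E_0$. Let $\gamma:E\to C\times V$ be constant on open simplices and equal to $\kappa\mu_{E_0}$ outside $B$. Then there is a compact $\bd$-pseudomanifold $E'\supset E$ with $\bd E'=\bd E_0$ such that
\begin{enumerate}
\item $\kappa\mu_{E'}$ equals $\gamma$ on $E$ and vanishes elsewhere, and
\item the normalization of $E'$ is the disjoint union of $\tilde E_0$ and some spheres.
\end{enumerate}
\end{lemma}
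\begin{proof}
Treat the simplices $\sigma$ of $B$ in order of decreasing dimension. Attach copies of the sphere $\bd\Delta^{d+1}$ by identifying one face of each with $\sigma$. Each copy adds one branch at each point of the closed simplex $\sigma$, and it changes the number of branches at no other existing point. Attach at least one copy, and choose their number so that the total number of branches along the interior of $\sigma$ lies in $\kappa^{-1}(\gamma(\sigma))$. This is possible because that set is infinite. Later steps do not affect the interior of $\sigma$. All identifications take place in codimension at least two, so $E'$ is a $\bd$-pseudomanifold with the stated normalization.
\end{proof}

For a closed $\G^+(\LL)$-space $X$ of dimension $m$, let $\varepsilon(X)\in V_m$ be the sum of the coefficients of the $0$-cycle $z_m(X)$. It is $0$ if $m<2$, and it is a bordism invariant.

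\begin{proposition}\label{P:decode}
For every system $\LL$, the maps
\[
(\delta,\varepsilon):\Omega^{\G^+(\LL)}_m\longrightarrow\Omega^{\LL}_m\oplus V_m
\qquad\text{and}\qquad
\delta:\Omega^{\G(\LL)}_m\longrightarrow\Omega^{\LL}_m
\]
are isomorphisms.
\end{proposition}
\begin{proof}
The second map is the first map for $V=0$ and $\kappa=\kappa_C$, so we consider the first. For $m\leq1$ only uncolored manifolds need be considered, and the claim is clear. Let $m\geq2$. Note that a sphere with any coloring is an $\LL$-space, and that it bounds its cone.

For surjectivity, let $Y$ be a closed $\LL$-space of dimension $m$ and let $u\in V_m$. Take $E=E_0=Y\amalg S^m$. Let $\gamma$ be the given coloring on $Y$, let it be $u$ at one point of $S^m$, and let it vanish elsewhere. Lemma~\ref{L:spheres} gives a closed pseudomanifold $E'$ that satisfies (Z) and has $\varepsilon(E')=u$. Moreover, $\delta E'$ is the disjoint union of $Y$ and colored spheres.

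For injectivity, let $X$ be a closed oriented $\G^+(\LL)$-space of dimension $m$ with $\varepsilon(X)=0$ and $\delta X=\bd W$ for an $\LL$-space $W$. Triangulate $X$ and let $A$ be its $(m-2)$-skeleton. Put
\[
E_0=(I\times X)\cup_\nu W,\qquad E=E_0\cup\bar cA.
\]
Here $\bd W=\tilde X$ is attached to $1\times X$ by $\nu$, and the cone is attached along $1\times A$. Since $\nu$ is a nondegenerate simplicial map, $E$ is a polyhedron. The space $E_0$ is a $\bd$-pseudomanifold of dimension $m+1$ with boundary $0\times X$, and its normalization is $(I\times\tilde X)\cup W$. Define $\gamma:E\to C\times V$ as follows.
\begin{itemize}
\item On $I\times X$, let $\gamma(s,x)=\kappa\mu_X(x)$.
\item On $W-\bd W$, let $\gamma$ be the coloring of $W$, with $V$-component zero.
\item On the open simplex $v*\sigma$ of $\bar cA$, where $\sigma$ has codimension $j$ in $X$, let $\gamma$ be $\kappa_j\mu_X(\sigma)\in V_j$, with all other components zero. Let $\gamma(v)=0$.
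\end{itemize}
Let $B$ be the union of $\bar cA$ and the closure of the colored part of $W-\bd W$. It has dimension at most $m-1$ and misses $0\times X$, and $\gamma=\kappa\mu_{E_0}$ outside $B$. Triangulate $E$ compatibly and apply Lemma~\ref{L:spheres} to obtain $E'$.

The colored space $\delta E'$ consists of $W$ with a collar attached, together with colored spheres. So it is an $\LL$-space. The function $\kappa_j\mu_{E'}$ is supported in codimension at least $j$, and
\[
z_j(E')=I\times z_j(X)+v*z_j(X).
\]
The boundary of $v*z_j(X)$ is $1\times z_j(X)$. For $j<m$ this holds because $z_j(X)$ is a cycle, and for $j=m$ it holds because $\varepsilon(X)=0$. Thus (Z) holds in the interior of $E'$, and $E'$ is a $\G^+(\LL)$-space bounding $X$.
\end{proof}

\begin{corollary}\label{C:cells}
The map $R\to\bM\G(\emptyset)$ given by the inclusion of manifolds is an equivalence. In the situation of Proposition~\ref{P:free}, there is a cofiber sequence of $R$-modules
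\[
\bigvee_{L\in\LL'-\LL}\Sigma^nR\longrightarrow\bM\G(\LL)\longrightarrow\bM\G(\LL'),
\]
in which the summand for $L$ is attached along $[L]\in\Omega^{\LL}_n\cong\pi_n\bM\G(\LL)$.
\end{corollary}
\begin{proof}
The first claim follows from Proposition~\ref{P:decode} and $\Omega^\emptyset_*=R_*$. The operation $\delta$ commutes with boundaries and with products by manifolds. By the five lemma, it gives an isomorphism of $R_*$-modules $\Omega_*^{\G(\LL'),\G(\LL)}\cong\Omega_*^{\LL',\LL}$. By Propositions~\ref{P:spectra} and~\ref{P:free}, the cofiber of $\bM\G(\LL)\to\bM\G(\LL')$ has free homotopy groups, so it is the free module on the classes corresponding to the $[\bar cL]$. Their boundaries are $\pm[L]$.
\end{proof}

\begin{corollary}\label{C:split}
There is an isomorphism of homology theories
\[
\Omega^{\G^+(\LL)}_*(\cdot)\cong\Omega^{\G(\LL)}_*(\cdot)\oplus\bigoplus_{j\geq2}H_{*-j}(\cdot\,;V_j).
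\]
\end{corollary}
\begin{proof}
Send a singular $\G^+(\LL)$-space $f:(X,\bd X)\to(T,T_0)$ to its class as a $\G(\LL)$-space together with the classes $f_*[z_j(X)]$. Since $\bd z_j(X)=z_j(\bd X)$, this is a natural transformation of homology theories. It is an isomorphism for a point by Proposition~\ref{P:decode}.
\end{proof}

\section{Bordism homology theories}\label{S:theories}

\subsection{Necessity of the conditions}

\begin{proposition}\label{P:necessary}
Every theory $\Omega^{\G}_*(\cdot)$ satisfies the three conditions of Theorem~\ref{T:main}.
\end{proposition}
\begin{proof}
The first condition is Proposition~\ref{P:spectra}. The second holds because there are only countably many finite simplicial complexes. Pseudomanifolds of dimension at most one are manifolds, and a circle bounds a disk, so $\Omega^{\G}_0=\Z$ and $\Omega^{\G}_1=0$.

A closed oriented $2$-pseudomanifold is obtained from a closed oriented surface by identifying finitely many points. The surface has an orientation-reversing automorphism that preserves each component and fixes these points. Hence $2\Omega^{\G}_2=0$. We can moreover require this automorphism to be a prescribed reflection on each of finitely many disjoint disks.

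Let $X$ be a triangulated closed oriented $\G$-space of dimension three. A regular neighborhood $N$ of the $1$-skeleton is a union of vertex cones $\bar c(\lk w)$ and tubes $I\times\bar c(\lk e)$. Each $\lk e$ is a disjoint union of circles. Choose a reflection of each circle, and extend over the tubes by coning and taking products. By the previous paragraph, the resulting maps of the ends of the tubes extend to orientation-reversing automorphisms of the vertex links. Coning these gives an orientation-reversing automorphism $\phi$ of $N$.

Glue two copies of $I\times X$ along $1\times N$ by $\phi$. The result is an oriented $\G$-bordism from $X\amalg X$ to a union of two copies of the closure of $X-N$. This union is a closed oriented $3$-manifold, so it bounds. Hence $2[X]=0$.
\end{proof}

\subsection{Realization}

\begin{theorem}\label{T:realize}
Let $N$ be a connective $R$-module with countable homotopy groups, with $\pi_0N\cong\Z$, and with $\pi_1N=\pi_2N=\pi_3N=0$. Let $u:R\to N$ be a module map that is an isomorphism on $\pi_0$. For any choice of $\kappa$, there is a system $\LL$ and an equivalence of $R$-modules $\bM\G(\LL)\simeq N$ under which the inclusion of manifolds corresponds to $u$.
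\end{theorem}
\begin{proof}
We construct systems $\LL_2\subset\LL_3\subset\cdots$, where $\LL_n-\LL_{n-1}$ consists of $n$-models. We also construct compatible module maps $f_n:\bM\G(\LL_n)\to N$ whose cofibers $Q_n$ satisfy $\pi_iQ_n=0$ for $i\leq n+1$. To begin, let $\LL_2=\emptyset$ and use Corollary~\ref{C:cells} to take $f_2=u$.

Suppose $f_{n-1}$ is given, with $n\geq3$. The group $\pi_{n+1}Q_{n-1}$ is countable. So there is a countable wedge $F$ of copies of $\Sigma^nR$ and a module map $a:F\to\Sigma^{-1}Q_{n-1}$ that is onto on $\pi_n$. The composite
\[
F\longrightarrow\Sigma^{-1}Q_{n-1}\longrightarrow\bM\G(\LL_{n-1})
\]
is given by a countable family of classes in $\Omega_n^{\LL_{n-1}}$. By Lemma~\ref{L:models}, represent them by admissible $n$-models with distinct first Betti numbers. Adjoin these models to $\LL_{n-1}$ to form the system $\LL_n$.

By Corollary~\ref{C:cells}, $\bM\G(\LL_n)$ is the cofiber of the displayed composite. By the octahedral axiom, $f_{n-1}$ extends to a map $f_n$ whose cofiber is the cofiber of $\Sigma a$. That cofiber has no homotopy in degrees at most $n+1$, as required.

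Let $\LL=\bigcup\LL_n$. An $m$-dimensional $\G(\LL)$-space involves only models of dimension less than $m$. So $\bM\G(\LL)$ is the homotopy colimit of the $\bM\G(\LL_n)$, and the maps $f_n$ induce an equivalence from it to $N$.
\end{proof}

To handle degrees two and three, we use a standard consequence of the $2$-local structure of oriented bordism.

\begin{lemma}\label{L:EM}
Let $M$ be an $R$-module and $B$ a $\Z_{(2)}$-module. Every homomorphism $B\to\pi_jM$ is induced by a map of spectra $\Sigma^jHB\to M$.
\end{lemma}
\begin{proof}
The spectrum $\mathrm{MSO}_{(2)}$ is a wedge of Eilenberg--Mac Lane spectra \cite{Wa60}. So there is a map $H\Z_{(2)}\to\mathrm{MSO}_{(2)}\to R_{(2)}$ that is the identity on $\pi_0$. Realize the homomorphism by a map $T\to M$, where $T$ is the Moore spectrum of $B$ in degree $j$. As $T$ is $2$-local, we can form the composite
\[
\Sigma^jHB\simeq H\Z_{(2)}\wedge T\longrightarrow R_{(2)}\wedge T\simeq R\wedge T\longrightarrow R\wedge M\longrightarrow M.\qedhere
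\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The conditions are necessary by Proposition~\ref{P:necessary}. Conversely, let $M$ be an $R$-module that satisfies them. Put $V_2=\pi_2M$ and $V_3=\pi_3M$, and let the other $V_j$ be zero. The truncation $\tau_{\leq3}M$ is a module over $\tau_{\leq3}R\simeq H\Z$, so it splits as a module into Eilenberg--Mac Lane spectra. This gives an $R$-module map
\[
q:M\longrightarrow A=\Sigma^2HV_2\vee\Sigma^3HV_3
\]
that is an isomorphism on $\pi_2$ and $\pi_3$. Its fiber $N$ satisfies the hypotheses of Theorem~\ref{T:realize}. By Lemma~\ref{L:EM} there is a map of spectra $A\to M$ whose composite with $q$ is an equivalence. Hence $M\simeq N\vee A$ as spectra.

Choose $\kappa$ for these $V_j$, and choose $\LL$ with $\bM\G(\LL)\simeq N$. By Corollary~\ref{C:split}, the theory $\Omega^{\G^+(\LL)}_*(\cdot)$ is represented by $N\vee A\simeq M$.
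\end{proof}

\begin{remark}
The proof also answers the question about \cite{BRS}. Apart from two summands of ordinary homology, every $\Omega^{\G}$ is isomorphic to a theory obtained from oriented PL bordism by successively killing classes with singularities that have product neighborhoods. Conversely, any countable process of killing classes of dimension at least three yields a theory that can be described with no labels and no chosen neighborhoods.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:unoriented}]
Omitting orientations in Proposition~\ref{P:spectra} shows that $\mathcal N^{\G}_*(\cdot)$ is represented by a module over unoriented PL bordism. That spectrum receives a map from $H\F_2$, through $\mathrm{MO}$, that is the identity on $\pi_0$. As in Lemma~\ref{L:EM}, the module is therefore a wedge of suspensions of $H\F_2$. Its homotopy groups are countable, and $\mathcal N^{\G}_0=\F_2$ and $\mathcal N^{\G}_1=0$.

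Conversely, given the $V_j$, let $\G$ be defined by condition (Z) alone. The mod $2$ fundamental class and the cycles $z_j$ give a natural transformation from $\mathcal N^{\G}_*(\cdot)$ to the theory in the statement. It is an isomorphism for a point in degrees $0$ and $1$. In higher degrees we repeat the proof of Proposition~\ref{P:decode}, ignoring orientations and the $C$-component of $\kappa$, and taking $W$ to be the disjoint union of the cones on the components of $\tilde X$.
\end{proof}

\subsection{Examples}

\paragraph{Arbitrary coefficient groups.}
Let $A_2,A_3,\dots$ be countable abelian groups with $2A_2=2A_3=0$. The spectrum $H\Z\vee\bigvee_n\Sigma^nHA_n$ is an $R$-module through $R\to H\Z$. So the $A_n$ are the bordism groups of some class of pseudomanifolds.

\paragraph{Topological bordism.}
Forgetting PL structures is a multiplicative map of ad theories, so $\mathrm{MSTop}$ is an $R$-module \cite{LM1,LM2}. Its homotopy groups are countable and begin $\Z,0,0,0$. By Theorem~\ref{T:realize}, there is a class $\G$ with
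\[
\Omega^{\G}_*(\cdot)\cong\Omega_*^{\mathrm{STop}}(\cdot),
\]
compatibly with the maps from PL bordism.

\paragraph{The signature.}
The symmetric signature is a ring map from $\mathrm{MSTop}$ to the symmetric $L$-theory of $\Z$ \cite{LM2}, and hence to that of $\R$. The connective cover of the latter is thus an $R$-module, with homotopy groups $\Z$ in degrees $4k\geq0$ and zero otherwise. So there is a class $\G$ with exactly these bordism groups, in which each closed oriented PL manifold represents its signature. Witt and IP bordism have additional torsion \cite{Si83,Pa90}. Minatta's signature homology \cite{Mi06} has these coefficient groups, but its cycles carry self-dual sheaves as extra data.

\paragraph{Theories that do not occur.}
The module condition is a strong one. The following vanishing result is a short application of the Bousfield--Kuhn functor, and we do not claim it as new.

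\begin{proposition}\label{P:height}
At every prime, $K(n)\wedge\MSPL\simeq0$ for $n\geq2$.
\end{proposition}
\begin{proof}
At the prime $2$, Lemma~\ref{L:EM} shows that $\MSPL$ is a wedge of Eilenberg--Mac Lane spectra, and these are $K(n)$-acyclic. Let the prime be odd. The claim concerns only the underlying spectrum, so we may use the Thom spectrum model. The universal bundle is $\MSPL$-oriented, which means that the composite $BSPL\to BSG\to BSL_1(\MSPL)$ is null \cite{May}. Hence the map $SG=SL_1(S)\to SL_1(\MSPL)$ induced by the unit factors through the fiber $G/PL$ of $BSPL\to BSG$. After translation, the same is true of the unit map on the zero components of the infinite loop spaces.

The Bousfield--Kuhn functor $\Phi_n$ takes pointed spaces to $K(n)$-local spectra, and $\Phi_n\Omega^\infty\simeq L_{K(n)}$ naturally \cite{Ku08}. At odd primes $G/PL\simeq BO$ \cite[Chapter 4]{MM}, so $\Phi_n(G/PL)\simeq L_{K(n)}ko\simeq0$ for $n\geq2$. Thus the unit of the ring spectrum $L_{K(n)}\MSPL$ is null.
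\end{proof}

\begin{corollary}
For every class $\G$, the spectrum $\bM\G$ is $2$-locally a wedge of Eilenberg--Mac Lane spectra, and it is $K(n)$-acyclic for all $n\geq2$ at all primes.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{L:EM} to $\bM\G_{(2)}$ for the first claim. For the second, $\bM\G$ is a retract of $R\wedge\bM\G$.
\end{proof}

So no suspension of $\mathrm{MSO}$ is a summand of any $\bM\G$ at an odd prime, although the coefficients of $\mathrm{MSO}$ satisfy conditions 2 and 3 of Theorem~\ref{T:main}. The spectra $\mathrm{MU}$ and $\mathrm{tmf}$ are excluded in the same way at every prime, and $ko$ is excluded at $2$. In particular, no choice of links can extend Siegel's description of $ko[\frac12]$ to the prime $2$, or give an analogue of it for elliptic homology.

\section{Questions}\label{S:Q}

Our classes make essential use of non-normal points. Which theories occur if all the spaces are required to be normal? Normal pseudomanifolds are manifolds in codimension two, so the skeletal marking cannot be recorded in the way we have recorded it. We do not know whether there are restrictions beyond Theorem~\ref{T:main} and the evident condition $h_2=0$.

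Our classes also contain infinitely many links in each positive dimension. Which theories are realized by classes with finitely many links in each dimension?

Finally, Witt spaces and IP spaces are closed under Cartesian products, and their bordism spectra are commutative rings \cite{BLM}. Which commutative $\MSPL$-algebras are realized by classes that are closed under products?

\end{document}
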